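\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\mO}{\mathcal O}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Traces and weight spectral sequences]
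{A short proof of Yoshida's theorem on correspondences and weight spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of T.~Yoshida attaches cycles on the strata of a strictly semistable
scheme to any correspondence whose two projections are finite. These cycles obey
a recursion, describe the action on the weight spectral sequence, and respect
composition. We give a short proof. The cycles are read off from the trace map
of the correspondence, and the recursion says that the trace commutes with the
Kummer class of a uniformizer. We use no resolution of the self-product, no
Chern characters, and no earlier result on the action of correspondences on the
spectral sequence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of T.~Yoshida's article
\cite{Yo}. The theorem concerns a correspondence with finite projections on a
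semistable scheme, and expresses its action on the weight spectral sequence
through computable cycles on the strata of the special fiber. The original proof
goes through the general theory of T.~Saito \cite{Sa} and brings in finiteness
at the end. We use finiteness from the start. It turns the correspondence into a
morphism of sheaves, from which both the cycles and their properties can be read
off.

Fix a complete discrete valuation ring $\mO$ with uniformizer $\varpi$, fraction
field $K$ and finite residue field $k$. Let $X$ be proper and strictly
semistable over $\mO$, of relative dimension $n-1$; thus $X$ is covered by open
subschemes that are \'etale over some
$\mO[T_1,\dots,T_n]/(T_1\cdots T_r-\varpi)$. Write its special fiber $Y$ as a
sum of smooth divisors $Y_i$ indexed by $\Delta=\{1,\dots,t\}$. For
$I,J\subset\Delta$ put
\[
Y_I=\bigcap_{i\in I}Y_i,\qquad Y_{I,J}=Y_I\times_\mO Y_J,\qquad
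Y^{(m)}=\coprod_{|I|=m}Y_I .
\]
We allow $Y^{(0)}=Y_\emptyset=X$. Each $Y^{(m)}$ is regular, of pure dimension
$n-m$. For every prime $\ell$ invertible in $k$, Rapoport and Zink \cite{RZ}
defined the weight spectral sequence
\begin{equation}\label{wss}
E_1^{i,j}=\bigoplus_{s\geq\max(0,-i)}
H^{j-2s}\bigl(Y^{(i+2s+1)}_{\ol k},\Q_\ell(-s)\bigr)
\Longrightarrow H^{i+j}(X_{\ol K},\Q_\ell).
\end{equation}

A cycle $\alpha$ on a product of two proper smooth varieties acts on cohomology
by $[\alpha]^*b=\pr_{1*}(\cl(\alpha)\cup\pr_2^*b)$. Call a cycle on a product
\emph{bifinite} if both projections are finite on its support. Let $\Gamma$ be
the closure in $X\times_\mO X$ of an $(n-1)$-cycle $\Gamma_K$ on
$X_K\times_KX_K$. Let $U\subset X\times_\mO X$ be the smooth locus over $\mO$,
and put $Y^0_{i,j}=Y_{i,j}\cap U$.

\begin{ithm}[Yoshida]
Suppose that $\Gamma$ is bifinite.
\begin{enumerate}
\item Exactly one family of bifinite $(n-m)$-cycles $\Gamma_{I,J}$ on $Y_{I,J}$,
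where $|I|=|J|=m\geq1$, has the following properties.
\begin{itemize}
\item[(a)] $\Gamma_{i,j}$ is the closure in $Y_{i,j}$ of
$Y^0_{i,j}\cdot\Gamma|_U$.
\item[(b)] For $I=\{i_1<\dots<i_m\}$ and $|J|=m-1\geq1$, the cycles
\[
\sum_{h=1}^m(-1)^h\,Y_{I,J}\cdot\Gamma_{I\setminus\{i_h\},J}
\quad\text{and}\quad
\sum_{j\notin J}(-1)^{h(j)}\,\Gamma_{I,J\cup\{j\}}
\]
on $Y_{I,J}$ are equal. Here $j$ is the $h(j)$-th smallest element of
$J\cup\{j\}$.
\end{itemize}
The $\Gamma_{I,J}$ are supported on $|\Gamma|$. If $\Gamma^{(m)}$ is the cycle
on $Y^{(m)}\times_k Y^{(m)}$ with components $\Gamma_{I,J}$, then \eqref{wss}
has an endomorphism equal to $\bigoplus_s[\Gamma^{(i+2s+1)}]^*$ on $E_1^{i,j}$
and to $[\Gamma_K]^*$ on the abutment.
\item For two such cycles $\Gamma_1,\Gamma_2$, the closure
$\Gamma_2\circ\Gamma_1$ of $\Gamma_{2,K}\circ\Gamma_{1,K}$ is bifinite, and
$(\Gamma_2\circ\Gamma_1)^{(m)}=\Gamma_2^{(m)}\circ\Gamma_1^{(m)}$ for
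$1\leq m\leq n$.
\end{enumerate}
\end{ithm}

In \cite{Yo} uniqueness is meant among cycles supported on $|\Gamma|$ (see
Proposition 4.1 there). Such cycles are bifinite, so that assertion is contained
in the one above. Some restriction is necessary, by Remark \ref{nonunique}.

The only earlier proof we know is that of \cite{Yo}. It takes from \cite{Sa} a
semistable blow-up of $X\times_\mO X$ and the action of a correspondence on
\eqref{wss} (Lemma 1.9 and Proposition 2.20 there). The latter rests on the
compatibility of \eqref{wss} with pull-backs, push-forwards and Chern classes.
Saito's classes are then identified with intersection products by means of
$K$-theory and Chern characters; Mieda \cite[\S3.2]{Mi} does this with localized
Chern characters. Finally (b) is derived from the geometry of the blow-up. These
steps apply to arbitrary correspondences, about which we say nothing, but the
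Theorem needs none of them.

Our argument is as follows. Let $p,q:|\Gamma|\to X$ be the projections, let
$\jmath:X_K\to X$ be the inclusion, and let $\Lambda=\Z/\ell^\nu$. The cycle
$\Gamma$ is encoded by a trace map $p_*\Lambda\to\Lambda$. This acts on the
sheaves $R^m\jmath_*\Lambda(m)=\bigoplus_{|I|=m}\Lambda_{Y_I}$, and the
components of the action are in turn trace maps of cycles on the $Y_{I,J}$.
Since $p_*$ and $q_*$ are exact, they commute with the truncations from which
\eqref{wss} is built, and this gives the endomorphism. Cup product with $\varpi$
shows that the cycles extend $\Gamma$ to an endomorphism of the complex
\[
\cdots\lra Y^{(2)}\lra Y^{(1)}\lra Y^{(0)}=X
\]
of finite correspondences. That is exactly what (a) and (b) say, and it is
preserved by composition.

The tools are not new. Finite correspondences and their transfers come from the
work of Suslin and Voevodsky (see \cite{MVW}, \cite{CD}), and weighted traces
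from Deligne \cite[XVII, 6.2]{SGA4}. The matrices of \S\ref{matrices} are a
numerical form of the local decomposition used by Ivorra \cite{Iv}. Applying
nearby cycles to a trace map is a case of the specialization of cohomological
correspondences (\cite{Fj}; see also \cite[\S6]{IM}). The observation that the
recursion determines the cycles, and the idea of deducing (ii) from this, are
taken from \cite[\S4]{Yo}. We prove what we need of all these. Besides the
standard formalism of \'etale cohomology, we quote only Serre's Tor formula and
the construction of \eqref{wss} itself (Theorem \ref{RZ}).

\subsection*{Notation}

Unmarked products are over $\mO$, and a bar over a field denotes a separable
closure. The support of a cycle $\alpha$ is $|\alpha|$. We put
$\Lambda=\Z/\ell^\nu$ with $\nu\geq1$. Sheaves of $\Lambda$-modules are \'etale
sheaves, and a sheaf on a closed subscheme is identified with its direct image.
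Restrictions and base changes of a morphism keep its name.

\section{Review of finite correspondences}

In this section $S,S',S''$ are regular schemes, separated and of finite type
over $\mO$. Smooth varieties over $K$ or $k$ are included.

\subsection{Composition}\label{composition}

A \emph{prime correspondence} from $S$ to $S'$ is an integral closed subscheme
$V\subset S\times S'$ that is finite and surjective over a connected component
of $S$. Let $c(S,S')$ be the free abelian group on these. A coherent sheaf $\mF$
on $S\times S'$ with support finite over $S$ has a class $z(\mF)\in c(S,S')$, in
which the coefficient of $V$ is the length of $\mF$ at the generic point of $V$.
Composition is the bilinear map $c(S',S'')\times c(S,S')\to c(S,S'')$ given by
\[
V'\circ V=\sum_a(-1)^a\,
z\bigl(\pr_{13*}\Tor_a^{\mO_{S'}}(\mO_V,\mO_{V'})\bigr).
\]
The Tor sheaves live on $V\times_{S'}V'$, which is finite over $S$. The
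definition commutes with passage to generic fibers. For smooth varieties it is
the usual composition $\pr_{13*}(\pr_{23}^*V'\cdot\pr_{12}^*V)$, because the
multiplicities of a proper intersection are alternating sums of lengths of Tor
modules (Serre's formula, \cite[\S20.4]{Fu}).

We identify a morphism with its graph, and note two special cases. If
$\iota:S'\to S''$ is a closed immersion, then $\iota\circ V$ is $V$, viewed in
$S\times S''$. If $\iota:D\to S$ is the inclusion of a regular divisor, then
\[
V\circ\iota=(D\times S')\cdot V .
\]
Indeed the higher Tor sheaves vanish, as a local equation of $D$ is a
non-zero-divisor on $V$, and by going-down every component of $D\times_SV$
dominates a component of $D$.

\subsection{Matrices}\label{matrices}

For $x\in S(\ol k)$ let $\mO_x$ be the strict henselization of $S$ at $x$, a
regular local ring. If $V$ is a prime correspondence, then
$V\times_S\Spec\mO_x$ is the disjoint union of the spectra of the strict
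henselizations $\mO_{V,(x,y)}$, taken over the finitely many $y\in S'(\ol k)$
with $(x,y)\in V(\ol k)$. Let $V(x,y)$ be the generic rank of the finite
$\mO_x$-module $\mO_{V,(x,y)}$, and put $V(x,y)=0$ for the other $y$. By
linearity, each $\alpha\in c(S,S')$ has a \emph{matrix} $(\alpha(x,y))$, with
finitely many nonzero entries in each row. For the graph of a morphism $\iota$,
the entry is $1$ if $y=\iota(x)$ and $0$ otherwise.

\begin{lemma}\label{product}
For $\alpha\in c(S,S')$ and $\beta\in c(S',S'')$ we have
\[
(\beta\circ\alpha)(x,w)=\sum_y\alpha(x,y)\,\beta(y,w).
\]
\end{lemma}

\begin{proof}
For $\mF$ as in \S\ref{composition}, the rank over $\mO_x$ of the \'etale stalk
$\mF_{(x,y)}$ is $z(\mF)(x,y)$. Indeed both numbers are additive in $\mF$, and
they agree for structure sheaves of integral subschemes.

Take $\alpha=V$ and $\beta=V'$ prime. For a point $(x,y,w)$ of
$V\times_{S'}V'$ put $M_y=\mO_{V,(x,y)}$ and $M'_y=\mO_{V',(y,w)}$. The ring
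$M_y\otimes_{\mO_y}M'_y$ is local and finite over $M_y$, so it is the strict
henselization at that point. Hence the stalk at $(x,w)$ of the $a$-th sheaf in
the definition of $V'\circ V$ is $\bigoplus_y\Tor_a^{\mO_y}(M_y,M'_y)$. Compute
these modules with a finite free resolution of $M'_y$ over the regular ring
$\mO_y$. The alternating sum of the ranks of its terms is $V'(y,w)$. After
tensoring with $M_y$, the alternating sum of the ranks over $\mO_x$ is
$V(x,y)V'(y,w)$.
\end{proof}

\subsection{Traces}

Let $Z\subset S\times S'$ be a closed subscheme with projections $p:Z\to S$ and
$q:Z\to S'$, and suppose that $p$ is finite. Let $c_Z\subset c(S,S')$ be spanned
by the prime correspondences lying in $Z$.

\begin{lemma}\label{trace}
There is an isomorphism
\[
c_Z\otimes\Lambda\xrightarrow{\ \sim\ }\Hom_S(p_*\Lambda,\Lambda),
\qquad\alpha\longmapsto\tr_\alpha,
\]
compatible with restriction to open subschemes of $S$, such that:
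\begin{enumerate}
\item the stalk of $\tr_\alpha$ at $x\in S(\ol k)$ sends a function $f$ on
$p^{-1}(x)$ to $\sum_y\alpha(x,y)f(x,y)$;
\item if $S$ and $S'$ are proper and smooth over $\kappa=K$ or $k$, then
$[\alpha]^*$ equals
\[
H^*(S'_{\ol\kappa},\Lambda)\xrightarrow{q^*}H^*(Z_{\ol\kappa},\Lambda)
=H^*(S_{\ol\kappa},p_*\Lambda)\xrightarrow{\tr_\alpha}H^*(S_{\ol\kappa},\Lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $S$ connected. Let $g:\eta\to S$ be its generic point and $\xi$ the
spectrum of an algebraic closure of its function field. As $S$ is normal,
$\Lambda=g_*\Lambda$. So a morphism $p_*\Lambda\to\Lambda$ is the same as its
restriction to $\eta$, that is, a linear form $f\mapsto\sum_v\mu(v)f(v)$ given
by a Galois invariant function $\mu$ on the finite set $Z_\xi$. The Galois
orbits correspond to the prime correspondences $V\subset Z$. Define $\tr_V$ by
taking for $\mu(v)$ the length of $V_\xi$ at $v$. This function vanishes outside
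the orbit belonging to $V$. On that orbit it is the inseparable degree of $V$
over $S$, a unit in $\Lambda$. Thus the $\tr_V$ form a basis of
$\Hom_S(p_*\Lambda,\Lambda)$.

(i) Lift $\xi$ to $\Spec\mO_x$. The value of $\tr_V$ on the characteristic
function of $(x,y)$ is the total length of the fiber of $\Spec\mO_{V,(x,y)}$
over $\xi$, which is $V(x,y)$.

(ii) We may take $\alpha=V$ and $Z=V$. Write $\int$ for the trace on compactly
supported cohomology of top degree. Then $\int_V=\int_S\circ\,\tr_V$. Indeed
this can be checked over a dense open subscheme of $S$ above which $V$ is flat.
There $\tr_V$ is the usual trace of a finite flat morphism, and the identity is
the transitivity of traces \cite[XVIII, 2.9]{SGA4}. Also
$\int_{S\times S'}\cl(V)\cup(-)=\int_V(-)|_V$ by \cite[Cycle, 2.3]{SGA45}. So,
for classes $a$ on $S_{\ol\kappa}$ and $b$ on $S'_{\ol\kappa}$,
\[
\int_Sa\cup[V]^*b=\int_Vp^*a\cup q^*b=\int_S\tr_V(p^*a\cup q^*b)
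=\int_Sa\cup\tr_V(q^*b).
\]
Poincar\'e duality on $S_{\ol\kappa}$ finishes the proof.
\end{proof}

\begin{corollary}\label{faithful}
If $S$ is a $k$-scheme, an element of $c(S,S')\otimes\Lambda$ or of $c(S,S')$ is
determined by its matrix. In particular, triple compositions starting from $S$
are associative.
\end{corollary}

\begin{proof}
A morphism of sheaves on a $k$-variety is determined by its stalks at
$\ol k$-points. Apply Lemma \ref{trace}(i), and let $\nu$ vary for the integral
statement. Associativity then follows from Lemma \ref{product}.
\end{proof}

\section{Traces on semistable schemes}

\subsection{The Rapoport--Zink construction}\label{construction}

We recall the construction of \eqref{wss} from \cite{RZ} and \cite[\S3]{Il}. Its
formal part makes sense for any sheaf $F$ of $\Lambda$-modules on the generic
fiber $\jmath:T_K\to T$ of any proper $\mO$-scheme $T$. Put
\[
\mH^m_T(F)=R^m\jmath_*F(m).
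\]
Let $\mO^{\ur}$ be the strict henselization of $\mO$, with fraction field
$K^{\ur}$, and let $K_\infty=K^{\ur}(\varpi^{1/\ell^\infty})$. Fix a generator
$\sigma$ of $\Gal(K_\infty/K^{\ur})=\Z_\ell(1)$, and use it to trivialize Tate
twists over $\mO^{\ur}$. Take the derived direct image of $F|_{T_{K_\infty}}$ on
$T_{\mO^{\ur}}$ and restrict it to $T_{\ol k}$. This gives the nearby cycles
$\Psi_TF$, an object of the bounded derived category of sheaves of
$\Lambda[\sigma]$-modules.

For a bounded complex $C$ of such sheaves, define a complex $L=L(C)$ and a map
$\vartheta$ of degree one by
\begin{gather*}
L^a=C^a\oplus C^{a-1},\\
d(v,w)=(dv,(\sigma-1)v-dw),\qquad\vartheta(v,w)=(0,v).
\end{gather*}
Then $\vartheta^2=0=d\vartheta+\vartheta d$. Using canonical truncations, put
\[
A(C)=\Bigl(\bigoplus_{b\geq1}\tau_{\geq b}L,\ d+\vartheta\Bigr)[1],\qquad
W_rA(C)=\Bigl(\bigoplus_{b\geq1}\tau_{\leq r+2b-1}\tau_{\geq b}L\Bigr)[1],
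\]
where $\vartheta$ maps the $b$-th summand to the $(b+1)$-th. Sending $v$ to
$(0,v)$ in the first summand gives a map of complexes $C\to A(C)$. Since
$\vartheta W_r\subset W_{r-1}$, there is a natural isomorphism in the derived
category
\[
\mathrm{gr}^W_rA(C)\simeq\bigoplus_{m=|r|+1,\,|r|+3,\,\dots}
\underline H^m(L)[1-m],
\]
where $\underline H^m$ is the cohomology sheaf. In particular $A$ takes
quasi-isomorphisms to filtered quasi-isomorphisms, so it can be applied to
$\Psi_TF$.

Let $\pi:T_{K_\infty}\to T_{K^{\ur}}$ be the projection. The exact sequence
\[
0\lra F\lra\pi_*\pi^*F\xrightarrow{\sigma-1}\pi_*\pi^*F\lra0
\]
on $T_{K^{\ur}}$ identifies $L(\Psi_TF)$ with $(R\jmath_*F)|_{T_{\ol k}}$. So
the filtered complex $A(\Psi_TF)$ has a hypercohomology spectral sequence
$E(T,F)$ with
\[
E_1^{i,j}(T,F)=\bigoplus_{s\geq\max(0,-i)}
H^{j-2s}\bigl(T_{\ol k},\mH_T^{i+2s+1}(F)\bigr),
\]
and $\Psi_TF\to A(\Psi_TF)$ gives a map from $H^*(T_{K_\infty},F)$ to its
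abutment.

All this is functorial in $F$. Moreover, if $f:T\to T'$ is finite, then $f_*$ is
exact and commutes with base change. It therefore commutes with each step above,
including the truncations, and
\begin{equation}\label{finite}
f_*\mH^m_T(F)=\mH^m_{T'}(f_*F),\qquad E(T,F)=E(T',f_*F),
\end{equation}
compatibly with the formula for $E_1$ and with the maps to the abutments.

Semistability enters through the following result. Write
$\mH^m=\mH^m_X(\Lambda)$. Let $e_i$ be the section of $\mH^1$ given by the Kummer
class of a local equation of $Y_i$. It is well defined, since units of $\mO_X$
are $\ell^\nu$-th powers \'etale locally.

\begin{theorem}[{\cite[\S2]{RZ}; see \cite[\S3]{Il}}]\label{RZ}
\leavevmode
\begin{enumerate}
\item For $m\geq0$, the products $e_{i_1}\cup\dots\cup e_{i_m}$, where
$I=\{i_1<\dots<i_m\}$, define an isomorphism
$\bigoplus_{|I|=m}\Lambda_{Y_I}\simeq\mH^m$.
\item The maps from $H^*(X_{K_\infty},\Lambda)$ to $H^*(X_{\ol K},\Lambda)$ and
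to the abutment of $E(X,\Lambda)$ are isomorphisms.
\end{enumerate}
\end{theorem}

With these identifications, \eqref{wss} is by definition
$\bigl(\varprojlim_\nu E(X,\Z/\ell^\nu)\bigr)\otimes\Q$. All terms of
$E(X,\Z/\ell^\nu)$ are finite, so the limit is exact. The filtration $W$ is also
the monodromy filtration \cite[\S3]{Il}, which is the description used in
\cite{Sa}. Sign conventions for the summands of $E_1$ vary; they do not matter
here, as our endomorphism preserves each summand.

\subsection{The action of a bifinite correspondence}

For $m\geq1$ let $\partial\in c(Y^{(m)},Y^{(m-1)})$ be the correspondence whose
restriction to $Y_I$, for $I=\{i_1<\dots<i_m\}$, is
\[
\sum_{h=1}^m(-1)^{h-1}\bigl(Y_I\hookrightarrow Y_{I\setminus\{i_h\}}\bigr).
\]
For $m\geq0$ let $B_m$ be the group of bifinite $(n-m)$-cycles on
$Y^{(m)}\times Y^{(m)}$. As $\dim Y^{(m)}=n-m$, it is the direct summand of
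$c(Y^{(m)},Y^{(m)})$ spanned by the bifinite prime correspondences. The
hypothesis of the Theorem says that $\Gamma\in B_0$.

\begin{proposition}\label{main}
For $\Gamma\in B_0$ there are elements $\gamma^{(m)}\in B_m\otimes\Lambda$, with
$\gamma^{(0)}$ the image of $\Gamma$, such that:
\begin{enumerate}
\item $\partial\circ\gamma^{(m)}=\gamma^{(m-1)}\circ\partial$ for $m\geq1$;
\item $E(X,\Lambda)$ has an endomorphism equal to
$\bigoplus_s[\gamma^{(i+2s+1)}]^*$ on $E_1^{i,j}$ and to $[\Gamma_K]^*$ on the
abutment.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=|\Gamma|$, with its finite projections $p,q:Z\to X$. Pull-back by $q$,
followed by the trace, gives
\begin{equation}\label{u}
u_m:\ p_*q^*\mH^m\lra p_*\mH^m_Z(\Lambda)=\mH^m_X(p_*\Lambda)
\xrightarrow{\tr_{\Gamma_K}}\mH^m .
\end{equation}
By Theorem \ref{RZ}(i), $u_m$ has components
$p_*q^*\Lambda_{Y_J}\to\Lambda_{Y_I}$. Such a component is the same as its
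restriction to $Y_I$, which is a morphism
\[
p_*\Lambda_{Z\cap Y_{I,J}}\lra\Lambda_{Y_I}.
\]
By Lemma \ref{trace} this is $\tr_{\gamma_{I,J}}$ for a unique
$\gamma_{I,J}\in c(Y_I,Y_J)\otimes\Lambda$ supported on $Z\cap Y_{I,J}$. The
$\gamma_{I,J}$ are bifinite because $Z$ is, and we let $\gamma^{(m)}$ have these
components. Over $X_K$ the map $u_0$ is $\tr_{\Gamma_K}$, so $\gamma^{(0)}$ is
the image of $\Gamma$.

(i) Let $\theta$ be cup product on the left with the Kummer class of $\varpi$ in
$H^1(K,\Lambda(1))$. This class comes from the base field, so $\theta$ commutes
with both arrows in \eqref{u}:
\begin{equation}\label{theta}
u_m\,\theta=\theta\,u_{m-1}:\ p_*q^*\mH^{m-1}\lra\mH^m .
\end{equation}
We read this identity on stalks. For $x\in X(\ol k)$, the stalk $\mH^m_x$
consists of the functions on the fiber of $Y^{(m)}(\ol k)$ over $x$, that is, on
the set of $I$ with $|I|=m$ and $x\in Y_I$. The stalk of $p_*q^*\mH^m$ at $x$ is
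$\bigoplus_{(x,y)\in Z}\mH^m_y$. By Lemma \ref{trace}(i), $u_m$ acts on these
spaces by the matrix of $\gamma^{(m)}$.

The class of $\varpi$ in $\mH^1$ is $\sum_ie_i$. The $e_i$ anticommute, and
$e_i\cup e_i=0$, since it is the product of $e_i$ with the Kummer class of the
unit $-1$. Hence
\[
(\theta f)(I)=\sum_{h=1}^m(-1)^{h-1}f(I\setminus\{i_h\}),
\]
so $\theta$ acts by the matrix of $\partial$. By Lemma \ref{product},
\eqref{theta} now says that $\partial\circ\gamma^{(m)}$ and
$\gamma^{(m-1)}\circ\partial$ have the same matrix entries over every
$(x,y)\in Z(\ol k)$. Their other entries vanish. They are therefore equal, by
Corollary \ref{faithful}.

(ii) Applying \eqref{finite} to $q$ and to $p$, we get the endomorphism
\[
E(X,\Lambda)\lra E(X,q_*\Lambda)=E(Z,\Lambda)=E(X,p_*\Lambda)
\xrightarrow{\tr_{\Gamma_K}}E(X,\Lambda).
\]
It is compatible with the map $\tr_{\Gamma_K}\circ q^*$ on
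$H^*(X_{K_\infty},\Lambda)$. By Theorem \ref{RZ}(ii) it thus acts on the
abutment $H^*(X_{\ol K},\Lambda)$ as $\tr_{\Gamma_K}\circ q^*$, which is
$[\Gamma_K]^*$ by Lemma \ref{trace}(ii). On the summand of $E_1$ with
$i+2s+1=m$ it is
\[
H^*(Y_{\ol k},\mH^m)\xrightarrow{q^*}H^*(Z_{\ol k},q^*\mH^m)
=H^*(Y_{\ol k},p_*q^*\mH^m)\xrightarrow{u_m}H^*(Y_{\ol k},\mH^m).
\]
The $(I,J)$-component of this map is pull-back from $Y_J$ to $Z\cap Y_{I,J}$
followed by $\tr_{\gamma_{I,J}}$. By Lemma \ref{trace}(ii) again, it is
$[\gamma_{I,J}]^*$.
\end{proof}

\section{Proof of the Theorem}

\subsection{Determination of the cycles}

Put $\Gamma^{(0)}=\Gamma$.

\begin{lemma}\label{translate}
Elements $\Gamma^{(m)}\in B_m$, $1\leq m\leq n$, satisfy conditions \textup{(a)}
and \textup{(b)} of the Theorem if and only if
\begin{equation}\label{chain}
\partial\circ\Gamma^{(m)}=\Gamma^{(m-1)}\circ\partial\qquad(1\leq m\leq n).
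\end{equation}
\end{lemma}

\begin{proof}
Use the two special cases in \S\ref{composition}. For $m\geq2$, the
$(I,J)$-component of \eqref{chain} is (b) multiplied by $-1$. For $m=1$, the
components of \eqref{chain} are the equalities
\[
\sum_j\Gamma_{i,j}=(Y_i\times X)\cdot\Gamma
\]
on $Y_i\times X=Y_i\times Y$. Every term is a bifinite $(n-1)$-cycle, so its
generic points lie over generic points of $Y$ under both projections. They
therefore lie in $(Y_i\times X)\cap U=\coprod_jY^0_{i,j}$. Thus $\Gamma_{i,j}$
is the closure of its restriction to $Y^0_{i,j}$, and the equality may be tested
on each $Y^0_{i,j}$. There it reads
$\Gamma_{i,j}|_{Y^0_{i,j}}=Y^0_{i,j}\cdot\Gamma|_U$, which is (a).
\end{proof}

\begin{lemma}\label{split}
For $m\geq1$ there is a homomorphism $\rho:c(Y^{(m)},Y^{(m-1)})\to B_m$ with
$\rho(\partial\circ\alpha)=\alpha$ for all $\alpha\in B_m$. It does not enlarge
supports, viewed in $X\times X$.
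\end{lemma}

\begin{proof}
For $|I|=|J|=m$ put $J'=J\setminus\{\min J\}$. Let $\rho(\beta)_{I,J}$ be the
part of $\beta_{I,J'}$ formed by the components that are bifinite and lie in
$Y_{I,J}$. For $\alpha\in B_m$ we have
\[
(\partial\circ\alpha)_{I,J'}
=\alpha_{I,J}+\sum_{j\notin J}\pm\,\alpha_{I,J'\cup\{j\}}.
\]
No component of $\alpha_{I,J'\cup\{j\}}$ with $j\notin J$ lies in $Y_{I,J}$. Such
a component would have dimension $n-m$ and be finite over $Y_{J\cup\{j\}}$,
whose dimension is smaller.
\end{proof}

\begin{proof}[Proof of part \textup{(i)}]
Define $\Gamma^{(m)}\in B_m$ inductively by
\[
\Gamma^{(m)}=\rho(\Gamma^{(m-1)}\circ\partial).
\]
These cycles do not depend on $\ell$ and are supported on $|\Gamma|$. By Lemma
\ref{split} they are the only possible solution of \eqref{chain}, which proves
uniqueness.

By Lemma \ref{split} tensored with $\Lambda$, the $\gamma^{(m)}$ of Proposition
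\ref{main} obey the same inductive formula. So $\gamma^{(m)}$ is the reduction
of $\Gamma^{(m)}$ modulo $\ell^\nu$, and \eqref{chain} holds modulo $\ell^\nu$
for every $\nu$. Being an equation in a free abelian group, it holds exactly. By
Lemma \ref{translate} this gives (a) and (b).

Finally, the endomorphisms in Proposition \ref{main}(ii) are given, on $E_1$ and
on the abutment, by the integral cycles $\Gamma^{(m)}$ and $\Gamma_K$. They are
therefore compatible as $\nu$ varies. Their limit, tensored with $\Q$, is the
required endomorphism of \eqref{wss}.
\end{proof}

\begin{remark}\label{nonunique}
Uniqueness fails among arbitrary cycles. Suppose that $n=3$ and
$\Delta=\{1,2,3\}$, let $P$ be a point of $Y_\Delta$, and put
$\delta=Y_{\{1,2\}}\times P\in c(Y^{(2)},Y^{(3)})$. Add
$\partial\circ\delta\neq0$ to $\Gamma^{(2)}$ and $\delta\circ\partial$ to
$\Gamma^{(3)}$. Since $\partial\circ\partial=0$, the new family still satisfies
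(a) and (b).
\end{remark}

\subsection{Compatibility with composition}

\begin{proof}[Proof of part \textup{(ii)}]
Every element of $c(X,X)$ is the closure of its generic fiber. So the cycle
$\Gamma_2\circ\Gamma_1$ of the Theorem is the composite defined in
\S\ref{composition}. Each $B_m$ is closed under composition: if $V$ and $V'$ are
bifinite, their fiber product over the middle factor is finite over both outer
factors, and hence so is its image under $\pr_{13}$. For $m\geq1$,
\eqref{chain} and the associativity in Corollary \ref{faithful} give
\[
\partial\circ\Gamma_2^{(m)}\circ\Gamma_1^{(m)}
=\Gamma_2^{(m-1)}\circ\partial\circ\Gamma_1^{(m)}
=\Gamma_2^{(m-1)}\circ\Gamma_1^{(m-1)}\circ\partial .
\]
Thus the elements $\Gamma_2^{(m)}\circ\Gamma_1^{(m)}\in B_m$ solve \eqref{chain}
for $\Gamma_2\circ\Gamma_1$. By uniqueness they are the
$(\Gamma_2\circ\Gamma_1)^{(m)}$.
\end{proof}

\end{document}
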